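\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kb}{\overline{\mathcal{K}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\eps}{\varepsilon}

\title{Unknotting the space of long $j$-knots\\ takes $j$ extra dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize
Let $\K_{n,j}$ be the space of long embeddings of $\R^j$ into $\R^n$. Budney proved that the inclusion $\K_{n,1}\to\K_{n+1,1}$ is null-homotopic, and left open the corresponding question for $j>1$. We show that for every $j\geq 2$ and every $n\geq 3j$, the inclusion $\K_{n,j}\to\K_{n+k,j}$ is null-homotopic if and only if $k\geq j$. The same holds for embeddings modulo immersions. The obstruction is the mod $2$ Casson cocycle of the $1$-knots obtained by restricting an embedding to parallel lines. We evaluate it on an explicit family of resolutions of immersions with three double points.
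\end{abstract}

\tableofcontents
\bigskip

Every classical knot comes undone in $\R^4$. Budney \cite{Budney} showed that this can be achieved for all long knots at once, and in any ambient dimension: the inclusion $\K_{n,1}\to\K_{n+1,1}$ between spaces of long knots is null-homotopic. The question of what happens for the spaces $\K_{n,j}$ of long $j$-dimensional knots goes back to the same article. It is not hard to contract $\K_{n,j}$ inside $\K_{n+j,j}$, and the problem is to decide whether one extra dimension, or any number smaller than $j$, would do.

We prove that no smaller number does, as soon as $n\geq 3j$ (Theorem~\ref{thm:main}). In particular, for every $j\geq 2$ the inclusion $\K_{n,j}\to\K_{n+1,j}$ is essential for all large $n$, although each individual knot is then trivial. We do not determine the exact number for $n<3j$.

Two earlier computations give partial information when $j$ is large. Some of Haefliger's knots \cite{Haefliger} remain knotted after suspension, for instance from $\K_{10,7}$ to $\K_{11,7}$; such examples need $2n\leq 3j+3$. In high codimension, Arone--Turchin \cite{AroneTurchin} determined which rational homotopy classes of immersions come from embeddings, and one can read off from their result that certain Pontryagin classes survive $j-2$ or $j-3$ inclusions, according to the parity of $n$. These classes never reach the last step, and they give nothing for $j=2$. They are also detected by the derivative alone. The obstruction found here is sharp, and it is carried by a family that is trivial as a family of immersions (Theorem~\ref{thm:bar}).

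Our main tools are classical. The cocycle is the Polyak--Viro formula for the Casson invariant \cite{PolyakViro}, which Vassiliev \cite{Vassiliev} extended to knots in $\R^n$. Cycles obtained by resolving double points in all normal directions were used by Cattaneo--Cotta-Ramusino--Longoni \cite{CCL} and Budney \cite{Budney}. The new ingredient is a cycle of this kind in which the double points move, and which is invariant under a free action of a group of order $4$. The cocycle counts four points on this cycle, and therefore one point on the quotient.

Section~\ref{sec:back} recalls the results of \cite{Budney} that we need, and reduces the problem to a question about families of $1$-knots.

In Section~\ref{sec:v}, we define the Casson cocycle as a count of pairs of vertical chords and prove its invariance. The general position argument is given in Appendix~\ref{app}.

In Section~\ref{sec:family}, we construct the family of $j$-knots.

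In Section~\ref{sec:eval}, we evaluate the cocycle on that family and deduce the two theorems.

Section~\ref{sec:open} collects the questions that remain.

\section{Some background}\label{sec:back}

\subsection{Spaces of long knots}

We denote by $\K_{n,j}$ the space of smooth embeddings $\R^j\to\R^n$ that agree with $x\mapsto (x,0)$ outside some ball. It is topologized as the union, over all radii, of the corresponding spaces with their $C^\infty$ topology. By rescaling, it is weakly equivalent to the model of \cite{Budney}, in which the ball is fixed. The standard inclusion is the base point. The space $\I_{n,j}$ of long immersions is defined likewise, and the space $\Kb_{n,j}$ of \textit{embeddings modulo immersions} is the homotopy fiber of $\K_{n,j}\to\I_{n,j}$.

The inclusion $\R^n\subset\R^{n+k}$ induces maps
$$\iota_k\colon \K_{n,j}\to\K_{n+k,j},\qquad \bar\iota_k\colon\Kb_{n,j}\to\Kb_{n+k,j}.$$
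A \textit{family} of knots is a smooth map from a compact manifold to $\K_{n,j}$. A continuous map can be approximated by a smooth one, relative to the boundary if it is already smooth there. Homology is taken with coefficients in $\Z/2$.

\subsection{Graphing and the first non-trivial homotopy group}

A loop of $(j-1)$-knots in $\R^{n-1}$ traces out a $j$-knot in $\R^n$. This defines the \textit{graphing} map $\Omega\K_{n-1,j-1}\to\K_{n,j}$. The following result builds on work of Haefliger \cite{Haefliger} and Goodwillie \cite{Goodwillie}.

\begin{theorem}[{Budney \cite[Section 3]{Budney}}]\label{thm:budney}
Assume that $n-j\geq 3$ and $2n-3j-3\geq 0$.
\begin{itemize}
\item[(a)] The space $\K_{n,j}$ is $(2n-3j-4)$-connected. The group $\pi_{2n-3j-3}\K_{n,j}$ is $\Z$ if $j=1$ or $n-j$ is odd, and $\Z/2$ otherwise.
\item[(b)] For $j\geq 2$, graphing $\Omega\K_{n-1,j-1}\to\K_{n,j}$ is onto on $\pi_i$ for $i\leq 2n-2j-5$.
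\end{itemize}
\end{theorem}

Write the points of $\R^j$ as $(t,y)\in\R\times\R^{j-1}$. Let $\Lo$ be the space of smooth maps $y\mapsto g_y$ from $\R^{j-1}$ to $\K_{n,1}$ that take the value of the base point outside a compact set. It is a model for $\Omega^{j-1}\K_{n,1}$. With $g_y=(g_y',g_y'')\in\R\times\R^{n-1}$, iterated graphing is the map
$$\gr\colon\Lo\to\K_{n+j-1,j},\qquad \gr(g)(t,y)=\big(g'_y(t),\,y,\,g''_y(t)\big).$$
Throughout the paper we set
$$d=2n-j-5.$$

\begin{lemma}\label{lem:gr}
For $j\geq 2$ and $n\geq 3j$, the map $\gr_*\colon H_d(\Lo)\to H_d(\K_{n+j-1,j})$ is an isomorphism between groups of order $2$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:budney}(a), both spaces are $(d-1)$-connected, and in both cases $\pi_d$ is $\Z$ or $\Z/2$. By the Hurewicz theorem, both homology groups are $\pi_d\otimes\Z/2=\Z/2$. On $\pi_d$, the map $\gr$ is the composite, for $i=2,\dots,j$, of the graphing maps with target $\pi_{2n-i-5}\K_{n+i-1,i}$. These are onto by Theorem~\ref{thm:budney}(b), since $2n-i-5\leq 2(n-1)-5$.
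\end{proof}

\subsection{Scanning, and why $j$ dimensions are enough}

Restricting a $j$-knot to the lines parallel to the first basis vector $e_1$ gives the \textit{scanning} map
$$\sigma\colon\K_{n,j}\to\Lo,\qquad \sigma(f)_y(t)=f(t,y)-(0,y,0).$$
The next lemma extends Budney's null-homotopy for $j=1$, and the idea is his: an extra coordinate of the target can be used to record a coordinate of the source.

\begin{lemma}\label{lem:tilt}
\begin{itemize}
\item[(a)] The maps $\iota_j$ and $\bar\iota_j$ are null-homotopic.
\item[(b)] Up to a homeomorphism of $\K_{n+j-1,j}$, the map $\iota_{j-1}$ is homotopic to $\gr\circ\,\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $f=(f',f'')\in\R^j\times\R^{n-j}$, and consider the long knots
$$x\mapsto\big(f'(x),\,f''(x),\,s(x-f'(x))\big),\qquad 0\leq s\leq 1.$$
At $s=1$ the first and last components add up to $x$. This property persists along the straight segment to the base point, which therefore consists of embeddings. Both homotopies fix the base point and make sense for immersions, so they also contract $\bar\iota_j$.

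(b) Write $f=(f_1,f_2,f_3)\in\R\times\R^{j-1}\times\R^{n-j}$. As above, $\iota_{j-1}$ is homotopic to $f\mapsto(f_1,f_2,f_3,y-f_2)$. The linear automorphism
$$(a_1,a_2,a_3,a_4)\mapsto(a_1,\,a_2+a_4,\,-a_4,\,a_3)$$
of $\R^{n+j-1}$ fixes $\R^j$ pointwise. It takes this knot to $(f_1,y,f_2-y,f_3)$, which is $\gr(\sigma(f))$.
\end{proof}

To show that $\iota_{j-1}$ is essential, it is thus enough to find a closed $d$-dimensional family of $j$-knots whose image under $\sigma$ is non-zero in homology.

\section{The Casson cocycle $v$ for families of $1$-knots}\label{sec:v}

\subsection{Counting pairs of vertical chords}

Let $n\geq 4$, and fix a unit vector $u\in\R^n$ orthogonal to $e_1$. We think of $u$ as pointing upwards. For $g\in\K_{n,1}$, the divided difference $(g(t)-g(s))/(t-s)$ extends smoothly to $s=t$ and never vanishes. Let $D_g(s,t)\in S^{n-1}$ be its direction.

Set $\Delta=\{t_1\leq t_2\leq t_3\leq t_4\}\subset\R^4$. To a family $G\colon P\to\K_{n,1}$ we associate the map
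\begin{align*}
\Phi\colon P\times\Delta&\to S^{n-1}\times S^{n-1},\\
(m;t_1,t_2,t_3,t_4)&\mapsto\big(-D_{G(m)}(t_1,t_3),\ D_{G(m)}(t_2,t_4)\big),
\end{align*}
and the set $Z(G)=\Phi^{-1}(u,u)$. In the interior of $\Delta$, a point of $Z(G)$ is a knot $g$ of the family together with two interlaced chords, such that
\begin{equation}\label{eq:vert}
g(t_1)-g(t_3)\in\R_{>0}\,u\qquad\text{and}\qquad g(t_4)-g(t_2)\in\R_{>0}\,u.
\end{equation}
Where $t_1=t_2$ and $t_3=t_4$, the two components of $\Phi$ are opposite, so $Z(G)$ has no such points.

We call $G$ \textit{regular} if, for every open face $E$ of $\Delta$, including its interior, $(u,u)$ is a regular value of the restrictions of $\Phi$ to $P\times E$ and to $\partial P\times E$.

\begin{lemma}\label{lem:generic}
The set $Z(G)$ is compact. Every family can be made regular by an arbitrarily small homotopy, which can be taken constant on $\partial P$ if $G|_{\partial P}$ is regular.
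\end{lemma}

The proof is in Appendix~\ref{app}. For a regular family, the part of $Z(G)$ that lies over a face $E$ has dimension $\dim P+\dim E-(2n-2)$. So if $P$ is closed of dimension $2n-6$, then $Z(G)$ is a finite set over the interior of $\Delta$, and we define
$$v(G)=\#Z(G)\bmod 2.$$

\subsection{Invariance of $v$}

\begin{proposition}\label{prop:v}
Let $G\colon P\to\K_{n,1}$ be a regular family, with $P$ closed of dimension $2n-6$. If $v(G)=1$, then $G_*[P]\neq 0$ in $H_{2n-6}(\K_{n,1})$.
\end{proposition}

\begin{proof}
We first show that $v$ is an invariant of unoriented bordism. Let $H\colon Q\to\K_{n,1}$ be a bordism between regular families. By Lemma~\ref{lem:generic}, we may assume that it is regular. Then $Z(H)$ is a compact $1$-manifold that avoids the faces of $\Delta$ of codimension at least $2$. Its boundary consists of $Z(H|_{\partial Q})$ and of the points over the three facets of $\Delta$.

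A point over a facet is a knot of the family together with three parameters $s_1<s_2<s_3$ whose images lie on one vertical line. Their heights $h_1,h_2,h_3$ are distinct, and \eqref{eq:vert} amounts to:
\begin{itemize}
\item $h_2<h_1<h_3$ on the facet $t_1=t_2$;
\item $h_2<h_3<h_1$ on the facet $t_3=t_4$;
\item $h_2<h_1$ and $h_2<h_3$ on the facet $t_2=t_3$.
\end{itemize}
The last facet carries exactly as many points as the other two together. Hence $Z(H|_{\partial Q})$ has an even number of points.

Since $\K_{n,1}$ is $(2n-7)$-connected, its reduced unoriented bordism group in degree $2n-6$ is $H_{2n-6}(\K_{n,1})$. If $G_*[P]=0$, then $G$ is bordant to the constant family $P\to\K_{n,1}$ at the base point. That family has no vertical chords, so $v(G)=0$.
\end{proof}

\section{A symmetric family of $j$-knots}\label{sec:family}

From now on $j\geq 2$ and $n\geq 3j$. We fix a smooth radial function $\beta\colon\R^j\to[0,1]$ that equals $1$ at the origin, $\frac12$ on the unit sphere and $0$ for $|x|\geq 2$, and whose radial derivative is negative for $0<|x|<2$. We denote by $J$ the involution $(X,Y)\mapsto(X,-Y)$ of $\R^j\times\R^j$.

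\subsection{One double point}

We start from a compactly supported version of Whitney's immersion \cite{Whitney}. Given $p\in S^{j-1}$, decompose $x\in\R^j$ as $x=\ell p+x^\perp$ with $\ell=\langle x,p\rangle$, and set
$$\kappa_p(x)=\Big(\ell\,(1-2\beta(x))\,p+x^\perp,\ \ \beta(x)\,(p+\ell x^\perp)\Big)\in\R^j\times\R^j.$$
This map equals $(x,0)$ for $|x|\geq 2$, and $\kappa_{-p}=J\kappa_p$.

\begin{lemma}\label{lem:kink}
The map $\kappa_p$ is an immersion. Its only multiple point is the double point $\kappa_p(p)=\kappa_p(-p)$, which is transverse.
\end{lemma}

\begin{proof}
Knowing $\kappa_p(x)$ is the same as knowing the four quantities
$$x^\perp,\qquad \beta(x),\qquad \ell(1-2\beta(x)),\qquad \beta(x)\,\ell x^\perp.$$
Suppose that two distinct points have the same image. Their common value of $\beta$ is not $0$, so they have the same norm. They also have the same $x^\perp$, so their values of $\ell$ are opposite and non-zero. The last two quantities then give $\beta=\frac12$ and $x^\perp=0$, so the points are $\pm p$.

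A vector in the kernel of $d\kappa_p$ at $x$ must be a multiple of $p$. For $|x|<2$, the derivative of $\beta$ along $p$ vanishes only where $\ell=0$. There, the last two quantities have derivatives $1-2\beta(x)$ and $\beta(x)\,x$. They do not both vanish, because $\beta(0)=1$.

Finally, let $-c<0$ be the radial derivative of $\beta$ on the unit sphere. At $x=\pm p$, the differential sends $p$ to $(2cp,\mp cp)$, and a vector $\xi\perp p$ to $(\xi,\pm\xi/2)$. These vectors span $\R^j\times\R^j$.
\end{proof}

By transversality, the map
$$\Psi_p(\xi,\eta)=\kappa_p(p+\xi)+\kappa_p(-p+\eta)-\kappa_p(p)$$
is a local diffeomorphism at $(0,0)$. It is a chart in which the two sheets are the coordinate planes, and it satisfies
\begin{equation}\label{eq:chart}
\Psi_{-p}(\eta,\xi)=J\Psi_p(\xi,\eta).
\end{equation}
We choose $0<\delta<\frac13$ so small that, for every $p$, the map $\Psi_p$ embeds the open ball of radius $3\delta$, and the preimage under $\kappa_p$ of the image of that ball consists of the two open balls of radius $3\delta$ around $\pm p$. This is possible by Lemma~\ref{lem:kink}, the properness of $\kappa_p$ and the compactness of $S^{j-1}$.

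\subsection{Three double points}

Let $r,r'\in S^{j-1}$. We push the two sheets through each other, along the direction $r$ in the first sheet and $r'$ in the second. Set
\begin{equation}\label{eq:ab}
\begin{aligned}
a(\xi)&=(\xi,0)-\beta(\xi/\delta)\,\langle\xi,r\rangle\,(r,-r'),\\
b(\eta)&=(0,\eta)+\beta(\eta/\delta)\,\langle\eta,r'\rangle\,(r,-r').
\end{aligned}
\end{equation}
Since $(1-\beta)^2+\beta^2\leq 1$, we have $|a(\xi)|\leq|\xi|$ and $|b(\eta)|\leq|\eta|$. We can therefore define a smooth map $\varphi=\varphi_{p,r,r'}\colon\R^j\to\R^j\times\R^j$ by
$$\varphi(p+\xi)=\Psi_p(a(\xi)),\qquad \varphi(-p+\eta)=\Psi_p(b(\eta))\qquad\text{for }|\xi|,|\eta|<3\delta,$$
and by $\varphi=\kappa_p$ elsewhere. From \eqref{eq:chart} and \eqref{eq:ab} we obtain
\begin{equation}\label{eq:sym}
\varphi_{p,-r,-r'}=\varphi_{p,r,r'},\qquad \varphi_{-p,r',r}=J\varphi_{p,r,r'}.
\end{equation}

\begin{lemma}\label{lem:three}
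The map $\varphi$ is an immersion. Its only multiple points are three transverse double points $\varphi(A_\eps)=\varphi(B_\eps)$, where
$$A_\eps=p+\eps\delta r,\qquad B_\eps=-p+\eps\delta r',\qquad \eps\in\{-1,0,1\}.$$
\end{lemma}

\begin{proof}
By the choice of $\delta$, it is enough to look inside the chart. The linear map
$$\Pi(\xi,\eta)=\big(\xi-\langle\xi,r\rangle r,\ \ \eta-\langle\eta,r'\rangle r',\ \ \langle\xi,r\rangle+\langle\eta,r'\rangle\big)$$
kills $(r,-r')$. So $\Pi a(\xi)=\Pi(\xi,0)$ and $\Pi b(\eta)=\Pi(0,\eta)$ are injective linear maps, and $a$ and $b$ are embeddings.

Moreover, $\Pi(a(\xi)-b(\eta))=\Pi(\xi,-\eta)$ is linear in $(\xi,\eta)$, and its kernel is the line $(\xi,\eta)=(sr,sr')$. On this line,
$$a(sr)-b(sr')=s\,\big(1-2\beta(sr/\delta)\big)\,(r,-r').$$
The zeros are $s=0$ and $s=\pm\delta$, and they are simple. At these three points the differential of $(\xi,\eta)\mapsto a(\xi)-b(\eta)$ is thus injective, hence invertible.
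\end{proof}

\subsection{Resolving the double points}\label{sec:resolve}

To get rid of the sign $J$ in \eqref{eq:sym}, we place the second factor $\R^j$ inside $\R^{n-j}$ in a way that is odd in $p$. Put $q=n-j\geq 2j$. For every $m$, identify $\R^m$ with the space of polynomials of degree less than $m$ in a variable $z$, the monomials being orthonormal. In particular $e_1=1$. We denote the product of polynomials by a dot.

For $p\in S^{j-1}$, let $W_p\subset\R^q$ be the orthogonal complement of $p\cdot\R^j$. It has dimension $n-2j$, and $W_{-p}=W_p$. The polynomials in $p\cdot\R^j$ have degree at most $2j-2$, so the vector
$$u=z^{q-1}$$
belongs to every $W_p$. It will be our vertical direction in $\R^n=\R^j\times\R^q$.

The polynomial $p\cdot z^j$ lies in $\R^q$ but not in $p\cdot\R^j$. Let $w_0(p)$ be its orthogonal projection to $W_p$, scaled to unit length. Then
\begin{equation}\label{eq:w0}
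w_0(-p)=-w_0(p),\qquad w_0(e_1)=z^j\neq\pm u,
\end{equation}
where the last inequality holds because $j<2j-1\leq q-1$.

Consider the closed manifold
$$\tilde M=\big\{(p,r,r',w_{-1},w_1)\ \big|\ p,r,r'\in S^{j-1},\ \ w_{\pm1}\in W_p,\ \ |w_{\pm1}|=1\big\}.$$
Its dimension is $3(j-1)+2(n-2j-1)=d$. The commuting involutions
\begin{align*}
\tau_1(p,r,r',w_{-1},w_1)&=(p,-r,-r',w_1,w_{-1}),\\
\tau_2(p,r,r',w_{-1},w_1)&=(-p,r',r,-w_{-1},-w_1)
\end{align*}
generate a free action of $(\Z/2)^2$. We denote the quotient manifold by $M$.

Let $\theta\colon\R^j\to[0,1]$ be a smooth function that equals $1$ near $0$ and is supported in $|x|<\delta/2$. For a point of $\tilde M$, write $w_0=w_0(p)$ and $\varphi_{p,r,r'}=(\varphi',\varphi'')$, and define
\begin{align*}
h(x)&=\sum_{\eps=-1}^{1}\big(\theta(x-A_\eps)-\theta(x-B_\eps)\big)\,w_\eps\ \in W_p,\\
f(x)&=\big(\varphi'(x),\ \ p\cdot\varphi''(x)+h(x)\big)\ \in\R^j\times\R^q.
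\end{align*}

\begin{lemma}
These formulas define a family $F\colon M\to\K_{n,j}$.
\end{lemma}

\begin{proof}
The map $f$ is standard for $|x|\geq2$. In the decomposition $\R^n=\R^j\oplus(p\cdot\R^j)\oplus W_p$ it reads $(\varphi,h)$, so it is an immersion. The six points $A_\eps,B_\eps$ are at mutual distance at least $\delta$. Hence $h=w_\eps$ near $A_\eps$ and $h=-w_\eps$ near $B_\eps$, and $f$ is injective by Lemma~\ref{lem:three}.

The involution $\tau_1$ preserves $\varphi$ by \eqref{eq:sym}, and exchanges two of the summands of $h$. The involution $\tau_2$ preserves $\varphi'$ and changes the signs of both $p$ and $\varphi''$. It also exchanges $A_\eps$ with $B_\eps$ and changes the sign of each $w_\eps$, by \eqref{eq:w0} in the case $\eps=0$. So both involutions preserve $f$.
\end{proof}

\section{Evaluation of $v$ and consequences}\label{sec:eval}

\subsection{The scanned family}

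Regard $S^{j-1}$ as $\R^{j-1}\cup\{\infty\}$. The adjoint of $\sigma\circ F$ is a family
$$G\colon M\times S^{j-1}\to\K_{n,1},\qquad G(m,y)=\sigma(F(m))_y,$$
of dimension $d+j-1=2n-6$.

\begin{proposition}\label{prop:count}
The family $G$ is regular, and $Z(G)$ is a single point.
\end{proposition}

\begin{proof}
Consider a point of $Z(G)$. Let $f=F(m)$ be the corresponding $j$-knot, and put $x_i=(t_i,y)\in\R^j$. The translation in the definition of $\sigma$ affects neither chords nor tangent vectors.

\smallskip
\textit{There is exactly one solution.} Recall that $u\in W_p$. Since $\varphi$ is an immersion, $f$ has no vertical tangent vector, so $t_1<t_3$ and $t_2<t_4$. The two ends of a vertical chord of $f$ have the same image under $\varphi$. Hence each of $\{x_1,x_3\}$ and $\{x_2,x_4\}$ is one of the pairs $\{A_\eps,B_\eps\}$. They are different pairs, because we cannot have both $t_1=t_2$ and $t_3=t_4$. In particular the four $t_i$ are distinct.

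Two of the points $A_\eps$ and the two corresponding points $B_\eps$ now lie on one line parallel to $e_1$. Taking differences, we see that $r$, $r'$ and then $p$ are equal to $\pm e_1$, and that $y=0$. There is a unique representative in $\tilde M$ with $p=r=e_1$. We have
$$f(A_\eps)-f(B_\eps)=2w_\eps,$$
so by \eqref{eq:w0} the chord with $\eps=0$ is not vertical. The two pairs are therefore those with $\eps=\pm1$, and two cases remain.
\begin{itemize}
\item If $r'=-e_1$, the order along the line is $B_1,B_{-1},A_{-1},A_1$. The chords are not interlaced, and there is no solution.
\item If $r'=e_1$, then $(x_1,x_2,x_3,x_4)=(B_{-1},B_1,A_{-1},A_1)$. The chords are interlaced, and \eqref{eq:vert} holds exactly when $w_{-1}=-u$ and $w_1=u$.
\end{itemize}

\smallskip
\textit{The solution is regular.} The source and the target of $\Phi$ both have dimension $2n-2$, so it suffices to show that $d\Phi$ is injective there. Take a path through the solution whose velocity lies in the kernel of $d\Phi$, and denote derivatives at the solution by dots.

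Fix $\eps=\pm1$. Let $(x,x')$ be $(x_3,x_1)$ if $\eps=-1$, and $(x_4,x_2)$ if $\eps=1$. Along the path, write $\varphi(x)-\varphi(x')=(X,Y)$. Near the solution,
$$f(x)-f(x')=(X,\ p\cdot Y+2w_\eps).$$
At the solution $Y=0$, so our assumption says that
\begin{equation}\label{eq:ker}
(\dot X,\ p\cdot\dot Y+2\dot w_\eps)\in\R u.
\end{equation}
The vector $w_\eps-\eps u$ lies in $W_p$ all along the path and vanishes at the solution. Hence $\dot w_\eps\in W_p$. Also $\dot w_\eps\perp u$, because $w_\eps$ has unit length. It follows from \eqref{eq:ker} that $\dot X=\dot Y=0$ and $\dot w_\eps=0$.

The identity $\varphi(A_\eps)=\varphi(B_\eps)$ holds all along the path. Subtracting its derivative from the equation $(\dot X,\dot Y)=0$ gives
$$d\varphi_{A_\eps}(\dot x-\dot A_\eps)=d\varphi_{B_\eps}(\dot x'-\dot B_\eps).$$
Since the double point is transverse, $\dot x=\dot A_\eps$ and $\dot x'=\dot B_\eps$.

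The vectors $\dot p$, $\dot r$ and $\dot r'$ are orthogonal to $e_1$. Thus all $\dot t_i$ vanish, and
$$\dot y=\dot p+\eps\delta\,\dot r=-\dot p+\eps\delta\,\dot r'\qquad\text{for }\eps=\pm1.$$
These equations force $\dot r=\dot r'=0$, and then $\dot p=\dot y=0$. The velocity is zero.
\end{proof}

\subsection{The inclusion maps}

\begin{theorem}\label{thm:main}
Let $j\geq 2$ and $n\geq 3j$. The inclusion $\K_{n,j}\to\K_{n+k,j}$ is null-homotopic if and only if $k\geq j$. For $k<j$ it is non-zero on $H_{2n-j-5}(\,\cdot\,;\Z/2)$.
\end{theorem}

\begin{proof}
For $k\geq j$ the map factors through $\iota_j$, which is null-homotopic by Lemma~\ref{lem:tilt}(a).

By Propositions~\ref{prop:count} and~\ref{prop:v}, the class $G_*[M\times S^{j-1}]$ is non-zero. It is the image of $\sigma_*F_*[M]\times[S^{j-1}]$ under the evaluation map $\Lo\times S^{j-1}\to\K_{n,1}$. Hence $\sigma_*F_*[M]\neq0$ in $H_d(\Lo)$. By Lemmas~\ref{lem:gr} and~\ref{lem:tilt}(b), we obtain $(\iota_{j-1})_*F_*[M]\neq 0$. For $k<j$ the map $\iota_{j-1}$ factors through $\iota_k$, so $(\iota_k)_*F_*[M]\neq0$ as well.
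\end{proof}

The family $F$ has the fewest possible parameters among those that stay knotted in $\R^{n+j-1}$, because $\K_{n+j-1,j}$ is $(d-1)$-connected. Seen from the target, the theorem tells us exactly how far the lowest homology class of a space of long knots can be compressed.

\begin{corollary}
Let $j\geq2$, $N\geq 4j-1$ and $j\leq n\leq N$. The non-zero element of $H_{2N-3j-3}(\K_{N,j};\Z/2)$ comes from $\K_{n,j}$ if and only if $n\geq N-j+1$.
\end{corollary}

\begin{proof}
For $n=N-j+1$ we have $n\geq 3j$ and $d=2N-3j-3$, and Theorem~\ref{thm:main} applies. Larger values of $n$ follow. For $n\leq N-j$ the inclusion is null-homotopic by Lemma~\ref{lem:tilt}(a), whose proof needs no assumption on $n$.
\end{proof}

\begin{remark}
Polynomial multiplication is only one way to carry out Section~\ref{sec:resolve}. One can use instead any bilinear map $\R^j\times\R^{j+1}\to\R^{q-1}$ without zero divisors, with $z^j$ replaced by the last basis vector of $\R^{j+1}$ and $u$ by the last basis vector of $\R^q$. Then $w_0(p)$ is always orthogonal to $u$, and the rest of the argument is unchanged. Quaternions and octonions thus give Theorem~\ref{thm:main} for all $n\geq 2j+2$ when $j=3$ or $j=7$.
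\end{remark}

\subsection{Embeddings modulo immersions}

\begin{theorem}\label{thm:bar}
Let $j\geq 2$ and $n\geq 3j$. The map $\Kb_{n,j}\to\Kb_{n+k,j}$ is null-homotopic if and only if $k\geq j$.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem:tilt}(a). For the other, it suffices to lift $F$ to $\Kb_{n,j}$, since $\iota_k\circ F$ is essential for $k<j$. So we must show that $F$ is null-homotopic in $\I_{n,j}$.

First scale $h$ down to $0$. Then scale down to $0$ the terms involving $\beta$ in \eqref{eq:ab}. The second step changes neither $\Pi a$ nor $\Pi b$, so both steps are homotopies through immersions. They are invariant under $\tau_1$ and $\tau_2$. The resulting immersion depends only on $\pm p$, which means that $F$ factors up to homotopy through a map $\R P^{j-1}\to\I_{n,j}$.

By Smale's theorem \cite{Smale}, $\I_{n,j}$ is weakly equivalent to the $j$-fold loop space of the Stiefel manifold of $j$-frames in $\R^n$. It is therefore $(n-2j-1)$-connected. As $n-2j-1\geq j-1$, every map from $\R P^{j-1}$ to it is null-homotopic.
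\end{proof}

\section{Open problems}\label{sec:open}

\subsection{Low codimension}

Our family is built from isolated double points, so it cannot exist for $n\leq 2j$. For somewhat larger $n$ it needs a bilinear map without zero divisors.

\begin{question}
Is $\iota_{j-1}\colon\K_{n,j}\to\K_{n+j-1,j}$ essential whenever $n\geq j+3$?
\end{question}

For $j=2$, the only case not covered by Theorem~\ref{thm:main} is $\K_{5,2}\to\K_{6,2}$.

\subsection{Other primes}

The obstruction comes from a symmetry of order $4$, and the count vanishes modulo $2$ on the cover $\tilde M$. Cocycles of higher order could be evaluated on families of singular knots with larger symmetry groups.

\begin{question}
Given $j\geq 2$ and an odd prime, what is the largest $k$ such that $\Kb_{n,j}\to\Kb_{n+k,j}$ is non-zero on reduced homology modulo that prime for infinitely many $n$?
\end{question}

\appendix
\section{Appendix: General position for vertical chords}\label{app}

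We prove Lemma~\ref{lem:generic}. Choose $R$ and $C$ such that every knot $g$ of the family satisfies $g(t)=te_1$ for $|t|\geq R$, and $|g(t)-te_1|<C$ for all $t$. Put $T=R+2C$.

Let $\tilde g$ be uniformly $C^1$-close to such a knot. We claim that $D_{\tilde g}(s,t)$ has a positive first coordinate whenever $|t|>T$. If $|t-s|\geq 2C$, this follows from the bound $|\tilde g(t)-te_1|<C$ at both points. Otherwise the interval between $s$ and $t$ lies outside $[-R,R]$, where the first coordinate of $\tilde g$ has positive derivative. Since $u\perp e_1$, the set $Z$ lies in $P\times[-T,T]^4$ for $G$ and for all nearby families. In particular it is compact.

Let $\chi\colon\R\to[0,1]$ be smooth, compactly supported and equal to $1$ near $[-T,T]$. Let $\rho\colon P\to[0,1]$ be the constant $1$ or, in the relative case, a smooth function that vanishes exactly on $\partial P$. For small $c=(c_0,\dots,c_3)\in(\R^n)^4$, the formula
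$$G_c(m)(t)=G(m)(t)+\rho(m)\,\chi(t)\,(c_0+c_1t+c_2t^2+c_3t^3)$$
defines a family of long knots. Suppose that $\rho(m)\neq0$. By Hermite interpolation, varying $c$ moves independently the values of $G_c(m)$ at up to four distinct points of $[-T,T]$. It also moves independently the values at two distinct points and the derivative at one of them. We now go through the open faces of $\Delta$.
\begin{itemize}
\item In the interior and on the three facets, the components of $\Phi$ are the directions of two chords that share at most one endpoint. They can be moved independently.
\item On the faces $t_1=t_2=t_3<t_4$ and $t_1<t_2=t_3=t_4$, they are the directions of a tangent vector and of a chord. These too can be moved independently.
\item On the two remaining faces, $t_1=t_2$ and $t_3=t_4$, and the value $(u,u)$ is not attained.
\end{itemize}
So on each face, $(u,u)$ is a regular value of $\Phi$ considered as a function of $(c,m,t)$. Over $\partial P$ in the relative case, this holds by the assumption on $G|_{\partial P}$. By the parametric transversality theorem, $G_c$ is regular for almost every small $c$. \qed

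\end{document}
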